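\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[noadjust]{cite}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Monodromy without symmetry]{Hamiltonian monodromy and Morse theory without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that no circle action is needed to compute Hamiltonian monodromy by Morse theory. For an integrable system on the cotangent bundle of any surface, with any magnetic term and arbitrary singularities, the monodromy is always unipotent. Its index is the number of enclosed critical points of the Hamiltonian, counted with the signs $(-1)^\lambda$. Along a simple loop this index is $0$ or $1$, or possibly $2$ if the surface is a sphere. On a general phase space such a count does not determine the monodromy. There we give a formula in terms of descending manifolds, valid for any number of degrees of freedom, and a symmetry-free form of Takens's theorem for a single critical point.
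\end{abstract}

\section{Introduction}

The compact regular fibers of an integrable Hamiltonian system are unions of tori. When a torus is carried around a loop, its homology cycles may fail to return to themselves. This effect, \emph{Hamiltonian monodromy}, was identified by Duistermaat \cite{Duistermaat} as an obstruction to global action coordinates. In the classical examples with two degrees of freedom, such as the spherical pendulum and the champagne bottle \cite{Bates}, the monodromy matrix is
\begin{equation}\label{eq/matrix}
M_\gamma=\begin{pmatrix}1&m\\0&1\end{pmatrix}.
\end{equation}
Around a focus-focus fiber, the \emph{monodromy index} $m$ is the number of singular points of the fiber \cite{Matveev,Zung}.

Developing ideas of Cushman and Takens, Martynchuk, Broer and Efstathiou \cite{MBE} computed $m$ by Morse theory. They assume that the system has a global circle action which is free outside the critical points of the Hamiltonian $H$. Then $m$ is the difference of the Chern numbers of two energy levels. By Takens's index theorem, this is the number of critical points of $H$ between the levels, each taken with a sign that is read off from the action. Related formulas cover torus actions of complexity one \cite{EM} and circle actions with finite isotropy \cite{ME}; see the survey \cite{Survey}. All of these formulas rest on the symmetry. Particular systems have also been treated by other methods; see \cite{EGMS} for a recent example with a degenerate singularity.

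Less is known in the absence of symmetry. Dullin, Robbins, Waalkens, Creagh and Tanner \cite{DRWCT} observed that on a cotangent bundle the monodromy has the form \eqref{eq/matrix}, provided that the Maslov class of the tori is non-zero. They left open the case of a vanishing Maslov class, and their argument gives no information on $m$. In $\R^4$ the Maslov class is non-zero by \cite{Viterbo,Polterovich}; see \cite{Yau} for the consequences for Lagrangian isotopies. Smirnov \cite{Smirnov} proved that on a magnetic cotangent bundle of a closed surface a focus-focus fiber has one singular point, or at most two if the surface is a sphere.

The main purpose of the present paper is to remove the circle action. Consider any integrable system on the cotangent bundle of a surface $\Sigma$, with any magnetic term. We prove in Theorem~\ref{theorem/main} that the monodromy along every loop $\gamma$ has the form \eqref{eq/matrix}. If $H$ is a Morse function, then
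\begin{equation}\label{eq/intro}
m=\sum_{dH(P)=0}(-1)^{\lambda(P)}\,w(\gamma,P),
\end{equation}
where $\lambda(P)$ is the Morse index and $w(\gamma,P)$ is the winding number of $\gamma$ about $P$. For a positively oriented simple loop we show that $m\in\{0,1\}$, or $m\in\{0,1,2\}$ if $\Sigma=S^2$. Nothing is assumed about the singular fibers that the loop surrounds.

One would like \eqref{eq/intro} to hold on every phase space. We show that it does not: it fails already on $S^2\times\R^2$, where the count nevertheless determines the monodromy (Theorem~\ref{theorem/sphere}), and in general the count does not even determine the trace. What holds on every phase space, and for any number of degrees of freedom, is a formula that uses the descending manifolds of $H$ and their linking (Theorem~\ref{theorem/general}). It contains the formula of \cite{MBE}. For two degrees of freedom, we deduce that a single non-degenerate critical point produces either no monodromy or one positive Dehn twist (Theorem~\ref{theorem/one}).

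The paper is organized as follows. Section~\ref{sec/index} contains the index theorem that takes the place of Takens's theorem. In Section~\ref{sec/cotangent} we apply it to cotangent bundles and to $S^2\times\R^2$. General phase spaces are treated in Section~\ref{sec/general}, and Section~\ref{sec/discussion} is a short discussion. Two topological facts are deferred to the Appendix.

\section{An index theorem without symmetry}\label{sec/index}

Let $(M,\omega)$ be a connected symplectic $4$-manifold, oriented by $\omega\wedge\omega$, and let $F=(H,J)\colon M\to\R^2$ be a smooth map with $\{H,J\}=0$. A \emph{Liouville torus} is a compact connected component of a fiber along which $dF$ has rank two. These tori form a torus bundle over a surface $B$, and $F$ induces a local diffeomorphism $B\to\R^2$. If $F$ is proper with connected fibers, then $B$ is the set of regular values in the image of $F$. We orient $B$ by $\R^2$, and we orient the tori so that the pair (base, fiber) gives the orientation of $M$.

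Parallel transport along a loop $\gamma$ in $B$, based at a torus $T$, defines the monodromy $M_\gamma\in\mathrm{SL}(H_1(T;\Z))$. For $b\in H_1(T;\Z)$ we put
$$\tau_b(a)=a-(a\cdot b)\,b .$$
If $b$ is primitive, $\tau_b$ is a positive Dehn twist; it is the monodromy around a focus-focus point with vanishing cycle $b$. All positive twists are conjugate, and we write $\tau$ for any one of them. In a basis $(a,b)$ with $b\cdot a=1$, the map $\tau_b^m$ sends $a$ to $a+mb$ and fixes $b$, which is the meaning of \eqref{eq/matrix}. Every element of trace $2$ has this form.

\begin{definition}
Let $\gamma$ be a simple loop in $B$ and let $Y\subset M$ be the union of its tori. We say that $\gamma$ \emph{encloses} $W$ if $W\subset M$ is a compact $4$-dimensional submanifold with $\partial W=Y$ that lies to the left of $\gamma$.
\end{definition}

The basic example is $W=F^{-1}(D)$, where $D$ is a disk and $\gamma=\partial D$. Note that $W$ is connected, because $M$ and $Y$ are. For an isolated critical point $P$ of $H$, let $\ind(P)$ be the index of the Hamiltonian vector field $X_H$ at $P$. It equals the index of $\nabla H$, so that $\ind(P)=(-1)^{\lambda(P)}$ if $P$ is non-degenerate.

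\begin{lemma}\label{lemma/PH}
If $\gamma$ encloses $W$ and the critical points of $H$ in $W$ are isolated, then $\chi(W)=\sum_{P\in W}\ind(P)$.
\end{lemma}

\begin{proof}
Along $Y$ the field $X_H$ is non-zero and tangent to $Y$. Adding a small outward component near $Y$ creates no zeros, and the Poincar\'e--Hopf theorem applies.
\end{proof}

Along $Y$ the fields $X_H,X_J$ form a complex frame of $TM$. Hence $c_1(W)$ has a lift to $H^2(W,Y;\Z)$. The square of this lift is an integer $c_1^2(W)$, which does not depend on the lift. It vanishes if $c_1(W)$ is torsion or if the intersection form of $W$ is zero. Let $\sigma(W)$ be the signature, and let $d\colon \mathrm{SL}(2,\Z)\to\Z/12$ be the homomorphism with $d(\tau)=1$. Since $(\tau_a\tau_b)^3=-1$ for a basis $(a,b)$, we have $d(-1)=6$.

\begin{theorem}\textup{(Index theorem)}\label{theorem/index}
Suppose that $\gamma$ encloses $W$. Then
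\begin{equation}\label{eq/twelve}
\chi(W)+c_1^2(W)\equiv d(M_\gamma)\pmod{12}.
\end{equation}
Moreover, the number $\theta=c_1^2(W)-2\chi(W)-3\sigma(W)$ depends only on the conjugacy class of $M_\gamma$, and
\begin{equation}\label{eq/theta}
\theta(\tau^m)=m-3\sgn m,\qquad \theta(-\tau^m)=m\qquad(m\in\Z).
\end{equation}
\end{theorem}

\begin{proof}
Call a compact almost complex $4$-manifold $Z$ a \emph{filling} of $A\in\mathrm{SL}(2,\Z)$ if $\partial Z$ is a torus bundle over the circle with monodromy $A$, and the oriented tangent planes $V$ of its fibers are complex lines. Along $\partial Z$ the line bundles $V$ and $TZ/V$ are trivial, so $c_1^2(Z)$ and $\theta(Z)$ are defined as above.

First we make $W$ into a filling of $M_\gamma$. Choose an $\omega$-compatible almost complex structure $I_0$ and the corresponding metric. At each point, the orthogonal complex structures inducing the given orientation form a round sphere in the space of self-dual $2$-forms. Along $Y$, let $I_1$ be the one for which the oriented plane $V$ is a complex line. Since $V$ is Lagrangian, $I_0$ and $I_1$ are orthogonal points of this sphere. The shortest arc between them is a homotopy, which we insert into a collar of $Y$.

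Next, let $Z$ and $Z'$ be fillings of $A$ and $A^{-1}$. Glue them by a bundle map that preserves the orientation of the fiber and reverses that of the base. The complex structures on an oriented $\R^4$ that make a given oriented plane a complex line form a contractible set. Hence $X=Z\cup Z'$ is a closed almost complex manifold, and it satisfies
$$c_1^2(X)=2\chi(X)+3\sigma(X),\qquad c_1^2(X)+\chi(X)\equiv0\pmod{12};$$
see \cite[\S1.4]{GS}. The numbers $\chi$ and $\sigma$ are additive under this gluing. So is $c_1^2$: the class $c_1(X)$ is the sum of the two relative lifts and a class coming from $H^1(\partial Z)$, and the latter is orthogonal to itself and to both lifts. Therefore
\begin{equation}\label{eq/glue}
\theta(Z)+\theta(Z')=0,\qquad(\chi+c_1^2)(Z)+(\chi+c_1^2)(Z')\equiv0\pmod{12}.
\end{equation}

We now construct $Z'$ for any given $A$. Because $(\tau_a\tau_b)^6=1$, both $A^{-1}$ and $A$ are non-empty products of positive twists, say of $N$ and $N'$ twists. The resulting relation defines a genus one Lefschetz fibration over $S^2$. By Moishezon's theorem (\cite{Moishezon}, \cite[\S8.1]{GS}), it is isomorphic to a holomorphic elliptic fibration, whose first Chern class is a multiple of the fiber class. The part $Z'$ over a disk containing the first $N$ critical values is a filling of $A^{-1}$ with $c_1(Z')=0$ and $\chi(Z')=N\equiv-d(A)$. Now \eqref{eq/glue} gives \eqref{eq/twelve}. It also shows that $\theta(Z)$ depends only on $A$, and that $\theta(A^{-1})=-\theta(A)$.

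It remains to check \eqref{eq/theta} for $m\ge0$. We use neighbourhoods of Kodaira's fibers \cite{Kodaira}, which have $c_1=0$. For $m>0$, the fiber $I_m$ has monodromy $\tau^m$, $\chi=m$ and $\sigma=1-m$, so $\theta=m-3$. A regular fiber gives $\theta(1)=0$. For $m\ge 0$, the fiber $I_m^*$ has monodromy $-\tau^m$, $\chi=m+6$ and $\sigma=-m-4$, so $\theta=m$.
\end{proof}

\begin{remark}
The ingredients of this proof are classical. The number $\theta$ is Gompf's invariant \cite{Gompf} of the plane field tangent to the tori and, up to normalization, Meyer's function \cite{Meyer}. For fibrations with only focus-focus points, \eqref{eq/twelve} is a familiar form of Noether's formula. What matters here is that $F$ enters only through its restriction to a neighbourhood of $Y$.
\end{remark}

\section{Morse theory approach on cotangent bundles}\label{sec/cotangent}

Let $\Sigma$ be a connected surface without boundary, not necessarily compact or orientable. By a \emph{magnetic cotangent bundle} we mean $M=T^*\Sigma$ with $\omega=dp\wedge dq+\pi^*\varkappa$, where $\pi\colon M\to\Sigma$ is the projection and $\varkappa$ is any $2$-form on $\Sigma$. This class contains $\R^4$ and the four-dimensional coadjoint orbits of $e(3)^*$ that occur in rigid body dynamics.

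Since $H_3(M)=0$ and $M$ is not compact, every simple loop in $B$ encloses a unique domain for exactly one of its two orientations. For any loop $\gamma$ in $B$ and any critical point $P$ of $H$ there is a winding number $w(\gamma,P)$; see Appendix~\ref{appendix/winding}. If $F$ is proper with connected fibers, it is the usual winding number of $\gamma\subset\R^2$ about $F(P)$.

\begin{theorem}\textup{(Monodromy on cotangent bundles)}\label{theorem/main}
Let $M$ be a magnetic cotangent bundle of $\Sigma$, let $\{H,J\}=0$, and let $T$ be a Liouville torus. There is a primitive class $b\in H_1(T;\Z)$ such that $M_\gamma=\tau_b^{m(\gamma)}$ for all loops $\gamma$ in $B$ based at $T$. The index $m(\gamma)$ has the following properties.
\begin{enumerate}
\item If $\gamma$ is simple and encloses $W$, then $m(\gamma)=\chi(W)$.
\item In that case $m(\gamma)\in\{0,1,2\}$, and $m(\gamma)=2$ is possible only for $\Sigma=S^2$.
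\item If the critical points of $H$ are isolated, then for every loop
$$m(\gamma)=\sum_{dH(P)=0}\ind(P)\,w(\gamma,P).$$
\end{enumerate}
\end{theorem}

We first find the cycle $b$. Then we compute $m$ by combining Theorem~\ref{theorem/index} with the fact that $W$ lies in a $4$-manifold with very little homology.

\subsection{An invariant cycle}
The vertical planes of $T^*\Sigma$ are Lagrangian for every $\varkappa$. Thus $TM$ is the complexification of the vertical bundle, and $2c_1(M)=0$. Comparing the tangent planes of a Liouville torus $T$ with the vertical planes gives the Maslov class $\mu\in H^1(T;\Z)$. As noted in \cite{DRWCT}, it is invariant under monodromy. For the sphere we also use the linking class of a null-homologous Lagrangian torus, which appears in \cite{FS,Yau}. The spin argument below is a variant of the classical use of Rokhlin's quadratic form.

\begin{lemma}\label{lemma/cycle}
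On a magnetic cotangent bundle, there is a non-zero class in $H^1(T;\Q)$ that is invariant under the whole monodromy group.
\end{lemma}

\begin{proof}
\emph{Case 1: $\Sigma$ is neither $S^2$ nor $\R P^2$.} The image $\Gamma$ of $\pi_1(T)$ in $\pi_1(\Sigma)$ is trivial, $\Z$ or $\Z^2$. If $\Gamma=\Z^2$, then $\Sigma$ is a torus or a Klein bottle, and $T\to\Sigma$ is homotopic to a finite covering. The pull-back of a non-zero element of $H^1(\Sigma;\Q)$ is then the required class.

Otherwise, let $\Sigma_0$ be the covering of $\Sigma$ that corresponds to the orientation-preserving elements of $\Gamma$. It is a plane or an open annulus, and so we may regard it as an open subset of $\R^2$. On $\Sigma_0$ the form $\varkappa$ is exact. A fiberwise translation therefore identifies $T^*\Sigma_0$ with an open subset of the standard $\R^4$, preserving the vertical planes. Either $T$ or a double cover of $T$ lifts to an embedded Lagrangian torus in $T^*\Sigma_0$. Every embedded Lagrangian torus in $\R^4$ has non-zero Maslov class \cite{Viterbo,Polterovich}. Hence $\mu\ne0$.

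\emph{Case 2: $\Sigma=S^2$.} The intersection form of $M$ is $\langle-2\rangle$ and $T\cdot T=0$, so $T$ is null-homologous. Since $H_1(M)=0$, linking with $T$ defines a class $\kappa\in H^1(M\setminus T;\Z)$. Its restriction to a nearby Liouville torus is a class $\ell\in H^1(T;\Z)$. This class does not depend on the nearby torus and is locally constant on $B$, so it is invariant under monodromy. We show that $\mu$ and $\ell$ cannot both vanish.

Suppose that $\ell=0$. Let $N=T\times D^2$ be a neighbourhood of $T$ made of Liouville tori, and let $X\subset M$ be a disk bundle containing $N$ in its interior. We have $H^1(\partial X;\Z)=H^1(\R P^3;\Z)=0$. Hence $\pm\kappa$ is represented by a smooth map $X\setminus\operatorname{int}N\to S^1$ that is constant near $\partial X$ and is the angular coordinate of $D^2$ near $\partial N$. A generic level of this map is a compact co-oriented $3$-manifold, bounded by a Liouville torus $T'$. It induces a normal framing of $T'$ that $dF$ maps to a constant frame of $\R^2$. Up to a constant change, this framing is homotopic to $(\nabla H,\nabla J)$, because $dF$ maps the latter to the columns of a positive definite matrix. Consequently, the spin structure on $T'$ obtained from that of $M$ and the normal framing $(\nabla H,\nabla J)$ is a spin boundary.

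Suppose also that $\mu=0$. The oriented vertical bundle gives $TM$ an $\mathrm{SU}(2)$-structure. This induces the unique spin structure of $M$, since $\mathrm{SU}(2)$ is simply connected. Relative to it, the determinant of the complex frame $(X_H,X_J)$ is a map $T'\to\C^*$ whose class is $\mu/2=0$. The frame is therefore homotopic to an $\mathrm{SU}(2)$-frame. So the spin structure of $M$ along $T'$ is the one defined by the real frame $(X_H,X_J,\nabla H,\nabla J)$, and the induced spin structure on $T'$ is defined by $(X_H,X_J)$. This is a translation-invariant framing of the torus, and its spin structure is not a boundary \cite[Ch.~IV]{Kirby}. We have reached a contradiction.

\emph{Case 3: $\Sigma=\R P^2$.} Lift the system to $T^*S^2$. For each component $\widetilde T$ of the preimage of $T$ we have $H^1(\widetilde T;\Q)=H^1(T;\Q)$. The deck transformation preserves $\omega$, the vertical planes and the lifted map $F$. It thus preserves $\mu$ and $\ell$. These classes descend to monodromy-invariant classes on $T$, and one of them is non-zero by Case 2.
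\end{proof}

\subsection{Domains in definite manifolds}
The next lemma is not specific to cotangent bundles. For hypersurfaces of $S^4$, the homological part of the argument can be found in \cite{Hillman}.

\begin{lemma}\label{lemma/count}
Suppose that $\gamma$ encloses $W$, that $c_1^2(W)=0$, and that $M_\gamma=\tau_b^m$. Suppose that $W$ has a smooth orientation-preserving embedding into the interior of a compact connected oriented $4$-manifold $X$ such that $\partial X$ is a rational homology sphere, $H_1(X;\Q)=0$, and the intersection form on $H_2(X;\Q)$ is negative definite (we allow $H_2(X;\Q)=0$). Then
$$m=\chi(W)\qquad\text{and}\qquad 0\le m\le 1+b_2(X).$$
\end{lemma}

\begin{proof}
We use rational coefficients. Let $W'$ be the closure of $X\setminus W$, and put
$$\beta=b_1(Y),\qquad r=b_1(W),\qquad k=-\sigma(W).$$
The intersection form of $W$ is negative semi-definite, so it has rank $k$ and $0\le k\le b_2(X)$. The image of the Mayer--Vietoris map $H^1(Y)\to H^2(X)$ consists of classes of square zero, and hence is zero. Thus
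\begin{equation}\label{eq/split}
H^1(Y)=H^1(W)\oplus H^1(W').
\end{equation}
The exact sequence of $(W,Y)$ and duality now give $b_3(W)=0$ and $b_2(W)=\beta-r+k$. Therefore
\begin{equation}\label{eq/chi}
\chi(W)=1+\beta-2r+k .
\end{equation}
We write $\chi=\chi(W)$. Theorem~\ref{theorem/index} states that
\begin{equation}\label{eq/two}
m-3\sgn m=3k-2\chi,\qquad m\equiv\chi\pmod{12}.
\end{equation}

Let $m=0$, so that $Y=T^3$ and $\beta=3$. Equations \eqref{eq/chi} and \eqref{eq/two} give $k=8-4r$ and $\chi=12-6r\equiv0 \pmod{12}$. Hence $r=0$ or $r=2$. If $r=0$, then by \eqref{eq/split} a basis of $H^1(T^3)$ extends to $W'$. The product of the three extended classes is non-zero on $Y$ and zero on $\partial X$. This is impossible, since $Y$ and $\partial X$ are homologous in $W'$. So $r=2$ and $\chi=0=m$.

Let $m\ne0$, so that $\beta=2$ and $r\in\{0,1,2\}$. Equations \eqref{eq/chi} and \eqref{eq/two} give
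$$m-\chi=3\sgn m-9+6r\equiv0\pmod{12}.$$
If $m>0$, this forces $r=1$ and $m=\chi=1+k$, as claimed.

If $m<0$, it forces $r=2$ or $r=0$, and we exclude both by Lemma~\ref{lemma/sign}. For $r=2$ we have $m=\chi=k-1$, so $k=0$. But $H^1(W)\to H^1(Y)$ is onto, and Lemma~\ref{lemma/sign} gives a class of negative square in $W$. For $r=0$ the map $H^1(W')\to H^1(Y)$ is onto. As a boundary component of $W'$, the bundle $Y$ has monodromy $\tau^{-m}$ with $-m>0$. Lemma~\ref{lemma/sign} then gives a class of positive square in $W'\subset X$. Both conclusions are contradictions.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem/main}}
Let $b$ generate the kernel in $H_1(T;\Z)$ of the class from Lemma~\ref{lemma/cycle}. The monodromy acts trivially on $H_1(T;\Z)/\langle b\rangle$ and has determinant one. Hence $M_\gamma=\tau_b^{m(\gamma)}$ for a homomorphism $m\colon\pi_1(B,T)\to\Z$.

Let $\gamma$ be simple and enclose $W$. We have $c_1^2(W)=0$, because $2c_1(M)=0$. If $\Sigma$ is $S^2$ or $\R P^2$, we apply Lemma~\ref{lemma/count} to a large disk bundle $X\subset M$. Its boundary is a lens space. Its rational intersection form is $\langle-2\rangle$ for the sphere, while $b_2(X)=0$ for the projective plane. This gives (1) and (2) in these two cases.

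For all other surfaces we claim that $W$ embeds in $\R^4$. Since $M_\gamma$ is unipotent, $\pi_1(Y)$ is nilpotent, and so is its image in $\pi_1(\Sigma)$. The covering $\Sigma_1$ that corresponds to this image is therefore a plane, an annulus, a M\"obius band or a torus. Thus $T^*\Sigma_1$ is diffeomorphic to $\R^4$, $S^1\times\R^3$ or $T^2\times\R^2$, each of which embeds in $\R^4$.

The hypersurface $Y$ lifts to $T^*\Sigma_1$, where it bounds a compact domain $W_1$. For $x\in M\setminus Y$, let $n(x)$ be the number of points of $W_1$ over $x$. This function is locally constant, vanishes outside a compact set, and changes by one across $Y$. So $n=0$ outside $W$ and $n=1$ in the interior of $W$. No interior point of $W_1$ can lie over $Y$, since $n$ would then be positive somewhere outside $W$. Hence the covering map takes $W_1$ diffeomorphically onto $W$, which proves the claim. After a reflection if necessary, Lemma~\ref{lemma/count} applies with $X$ a ball. This completes the proof of (1) and (2).

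Both sides of the formula in (3) are homomorphisms on the first homology group of the component of $B$ that contains $T$. They agree on simple loops, by (1) and Lemma~\ref{lemma/PH}. Simple loops generate the first homology of a surface, so (3) follows. \hfill$\square$

\begin{remark}\textit{(Energy levels)}
Suppose that $H$ is a proper Morse function, bounded from below, and that $h_1<h_2$ are regular values. If $W$ contains precisely the critical points with $h_1<H<h_2$, then
$$m(\gamma)=\chi(\{H\le h_2\})-\chi(\{H\le h_1\}).$$
This is the formula of \cite{MBE}, with the Chern number of a level replaced by the Euler characteristic of the set below it. For $H=\frac12|p|^2+U(q)$ this set retracts onto the Hill region $\{U\le h\}$. For the spherical pendulum we get $m=\chi(S^2)-\chi(D^2)=1$, without using the rotational symmetry.
\end{remark}

\begin{remark}\textit{(Focus-focus points and sharpness)}
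Suppose that several focus-focus fibers, with $N$ singular points in total, are punctures of the same component of $B$. Join the punctures by a tree in $B$. The boundary of a neighbourhood of the tree encloses a domain with $\chi=N$. Hence $N\le1$, or $N\le 2$ if $\Sigma=S^2$. For a single fiber these are Smirnov's bounds \cite{Smirnov}.

The bounds in (2) are attained. The champagne bottle has $m=1$, and after scaling and cutting off its integrals it fits into a Darboux ball of any $M$. The rotationally symmetric system $H=\frac12|p|^2+z^2$ on $T^*S^2$ has $m=2$ \cite{Smirnov}.
\end{remark}

\subsection{Example: the phase space $S^2\times\R^2$}
The phase space of the Jaynes--Cummings model is not a cotangent bundle, and on it the monodromy need not be unipotent. The count of critical points still determines the monodromy.

\begin{theorem}\label{theorem/sphere}
Suppose that $M$ embeds smoothly in $S^4$, as $S^2\times\R^2$ does, and that $\gamma$ encloses $W$. Then $\chi(W)$ is $0$, $1$ or $2$, and $M_\gamma$ is conjugate to $1$, $\tau$ or $-\tau^{-4}$, respectively.
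\end{theorem}

\begin{proof}
The domain $W$ embeds in a ball, so its intersection form is zero and $\sigma(W)=c_1^2(W)=0$. If $M_\gamma$ has trace $2$, we apply Lemma~\ref{lemma/count}.

Otherwise $b_1(Y)=1$. The derivation of \eqref{eq/split} and \eqref{eq/chi} did not use the monodromy, and it applies to both sides of $Y$ in $S^4$. It shows that $\chi(W)\in\{0,2\}$ and that one side $Z$ has the rational homology of a circle. By the Mayer--Vietoris sequence, $H^1(Z;\Z)\to H^1(Y;\Z)$ is an isomorphism. So $Z$ has an infinite cyclic covering $\widetilde Z$ with boundary $T\times\R$. By Milnor's theorems \cite{Milnor}, $H_*(\widetilde Z;\Q)$ is finite-dimensional, and $(\widetilde Z,\partial\widetilde Z)$ satisfies the rational Poincar\'e--Lefschetz duality of a compact oriented $3$-manifold. Hence the kernel of $H_1(T;\Q)\to H_1(\widetilde Z;\Q)$ is a line. This line is invariant under the deck group, and hence under $M_\gamma$. The corresponding eigenvalue must be $-1$, so $M_\gamma=-\tau_b^n$ for some $b$ and $n$.

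Theorem~\ref{theorem/index} now gives $n=-2\chi(W)$ and $n+6\equiv\chi(W)\pmod{12}$. Thus $\chi(W)=2$ and $n=-4$.
\end{proof}

The last case occurs. The moment image of $S^2\times\R^2$ is a half-strip. Nodal trades \cite{Symington} at its two corners produce two focus-focus points whose vanishing cycles have intersection number $\pm2$. The monodromy around both has trace $-2$. It fixes no cycle, so no circle action preserves these tori.

\section{General phase spaces}\label{sec/general}

On an arbitrary phase space the indices of the critical points do not suffice. For every $l\ge0$ there is an almost toric fibration over a disk with two focus-focus points whose vanishing cycles have intersection number $\pm l$ \cite{Symington}. In each of these systems $H$ has exactly two critical points, both of index $2$, while the trace of the monodromy is $2-l^2$. Formula \eqref{eq/intro} fails even for unipotent monodromy and $c_1=0$. Indeed, in an almost toric K3 surface \cite{LS}, a disk containing $23$ of the $24$ focus-focus values has monodromy $\tau^{-1}$, and only the congruence \eqref{eq/twelve} remains true. We now show that the missing information is carried by the descending manifolds.

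\subsection{A formula for any number of degrees of freedom}
Let $F\colon M^{2n}\to\R^n$ be an integrable system with $F$ proper. Let $\gamma$ be a loop of regular values over which the fibers are connected, and hence tori. Extend $\gamma$ to a smooth map $u$ of a rectangle $D$ into $\R^n$, transverse to $F$, and put
$$W=\{(s,x)\in D\times M\mid u(s)=F(x)\}.$$
This is a compact orientable $(n+2)$-manifold with corners. We orient the tori over $\partial D$ so that (base, fiber) is the orientation of $W$. Let $h\colon W\to\R$ be the first coordinate of $D$. The main case is that of a coordinate rectangle $D\subset\R^n$ in which $H$ and one more integral vary; then $W=F^{-1}(D)$ and $h=H$.

Let $Q\cong T\times[0,1]$ be the lowest level of $h$. After a perturbation in the interior of $W$, if one is needed, $h$ is a Morse function. Choose a gradient-like field tangent to the two lateral sides of $W$. Then $H_*(W,Q)$ is the Morse homology of $h$, and its classes are represented by combinations of descending manifolds.

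Fix two tori $T$ and $T'$ in $Q$, where $T'$ comes after $T$ in the direction of $\gamma$. Both are deformation retracts of $Q$. For $x\in H_2(W,Q)$ and $y\in H_n(W,Q)$, slide the boundary of $x$ into $T$ and the boundary of $y$ into $T'$, and let $S(x,y)$ be the intersection number $x\cdot y$. The pairing $S$ is determined by the attaching maps of the handles of $h$.

\begin{theorem}\textup{(Monodromy from descending manifolds)}\label{theorem/general}
For each $a\in H_1(T;\Z)$ there is a unique $x\in H_2(W,Q;\Q)$ such that
$$S(x,y)=a\cdot\partial y\qquad\text{for all } y\in H_n(W,Q;\Q),$$
the product on the right being taken in $T$. The monodromy is given by
$$M_\gamma a=a+\partial x.$$
\end{theorem}

The proof is the classical argument relating the variation operator of a singularity to its Seifert form \cite{AGV}. It needs no holomorphic structure and no assumption on the singular fibers.

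\begin{proof}
Split $\partial D$ into two arcs, one containing the base point of $T$ and the other that of $T'$. Their preimages split $\partial W$ into two pieces, which retract onto $T$ and $T'$. By Lefschetz duality, the pairing $H_2(W,T)\times H_n(W,T')\to\Q$ is non-degenerate. This proves that $x$ exists and is unique.

Transport a cycle representing $a$ once around $\gamma$. It sweeps out a relative cycle $x_a\in H_2(W,T)$ with $\partial x_a=M_\gamma a-a$. This cycle lies in $\partial W$ and crosses $T'$ once, along a copy of $a$. Represent $y$ by a chain that is a product in a collar of $\partial W$, and push the interior of $x_a$ into the collar. The intersection points of $x_a$ and $y$ correspond to those of $a$ and $\partial y$. The signs agree, since $x_a$ is even-dimensional and $W$ is oriented by (outward normal, direction of $\gamma$, torus). Thus $S(x_a,y)=a\cdot\partial y$, and so $x=x_a$.
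\end{proof}

Suppose that $n=2$, that all critical points have index $2$, and that no gradient trajectory joins two of them. The descending disks $x_1,\dots,x_N$ form a basis of $H_2(W,Q;\Z)$, and their boundaries form a framed link in $Q$. Let $v_i=\partial x_i\in H_1(T;\Z)$, and let $\Lambda_{ij}=S(x_i,x_j)$ be the linking matrix of this link. Theorem~\ref{theorem/general} becomes
\begin{equation}\label{eq/linking}
M_\gamma a=a+\sum_{i,j}(a\cdot v_j)\,(\Lambda^{-1})_{ji}\,v_i .
\end{equation}

\subsection{Systems with a circle action}
From now on $n=2$, the manifold $M$ is connected, and $D\subset\R^2$ is a coordinate rectangle as above, so that $h=H$. Following \cite{MBE}, an isolated fixed point of a circle action has sign $s=+1$ if the action is $(e^{-it}z,e^{it}w)$ in a positively oriented chart, and $s=-1$ if it is $(e^{it}z,e^{it}w)$. We recover the formula of that paper.

\begin{corollary}\textup{(\cite{MBE})}\label{corollary/circle}
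Let $H$ be a Morse function on $W$, and let $F$ be invariant under a circle action that is free outside the critical points $P_i$ of $H$. Then $M_\gamma=\tau_b^m$, where $b$ is the class of an orbit and $m=\sum_i s(P_i)$.
\end{corollary}

\begin{proof}
Each $P_i$ is an isolated fixed point, so its Morse index is even. Since $W$ is connected and has no $1$-handles, the index $0$ does not occur. The same argument for $-H$ excludes the index $4$. Choose an invariant gradient-like field. The descending and ascending disks project to arcs in the three-dimensional quotient, so we may assume that no trajectory joins two critical points. Orient the descending disks so that $v_i=b$.

To compute $\Lambda$, move the endpoints of two copies of the descending arcs into $T/S^1$ and $T'/S^1$, and put the arcs in general position. The corresponding disks then meet only at the points $P_i$. Near $P_i$, choose complex coordinates in which the action is $(e^{it}z,e^{it}w)$ and the two disks are $\{w=0\}$ and $\{w=\varepsilon z\}$. This chart has orientation $-s(P_i)$. Hence $\Lambda_{ij}=-s(P_i)\delta_{ij}$, and \eqref{eq/linking} gives the result.
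\end{proof}

\subsection{Passing one critical point}
Takens's theorem describes what happens at a single critical point. The next result does the same on any symplectic $4$-manifold and without symmetry. The map $F$ may have arbitrary singularities of rank one in $W$.

\begin{theorem}\textup{(One critical point)}\label{theorem/one}
Suppose that $H$ has exactly one critical point in $W=F^{-1}(D)$, and that it is non-degenerate. Then its index is $2$, the class $v\in H_1(T;\Z)$ of its descending circle is zero or primitive, and $M_\gamma=\tau_v$.
\end{theorem}

\begin{proof}
The homology $H_*(W,Q;\Z)$ is $\Z$, concentrated in degree $\lambda$. The duality $H_\lambda(W,T)\cong H^{4-\lambda}(W,T')$ gives $\lambda=2$ and $\Lambda=\pm1$. By \eqref{eq/linking},
$$M_\gamma a=a+\Lambda\,(a\cdot v)\,v.$$
This settles the case $v=0$. Otherwise write $v=lb$ with $b$ primitive, so that $M_\gamma=\tau_b^m$ with $m=-\Lambda l^2$. The map $\partial\colon H_2(W,Q)\to H_1(Q)$ is injective. Hence $H_2(W)$ is generated by the class of $T$, whose square is zero. So $\sigma(W)=c_1^2(W)=0$, while $\chi(W)=1$. After rounding the corners of $D$, Theorem~\ref{theorem/index} gives $m-3\sgn m=-2$ and $m\equiv1\pmod{12}$. Therefore $m=1$, that is, $\Lambda=-1$ and $l=\pm1$.
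\end{proof}

\begin{remark}\textit{(Both cases occur)}
A focus-focus fiber gives a primitive $v$. To obtain $v=0$, take $T^*S^1\times A$, where $A$ is an annulus. Let $H=s$ be the momentum on $T^*S^1$, and let $J=f_s$ be a family of functions on $A$. Choose $f_s$ equal to the radial coordinate near $\partial A$ and for large $|s|$, and with a non-degenerate local minimum for $s$ near $0$. Then $H$ has no critical points, and the monodromy around a large rectangle is trivial. An almost toric blow-up \cite{Symington} near one of the elliptic orbits does not change the system near $\partial W$. It creates one focus-focus point, which is the only critical point of the new Hamiltonian.
\end{remark}

\section{Discussion}\label{sec/discussion}

We have seen that the circle action can be removed from the Morse theory approach to monodromy. On cotangent bundles of surfaces nothing is lost: the monodromy is still a count of critical points, and the signs are now the Morse signs. The same count determines the monodromy on $S^2\times\R^2$. On other phase spaces a count cannot suffice in general, and Theorem~\ref{theorem/general} uses the attaching maps as well.

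Two questions are not settled here. We do not classify the monodromy matrices that occur on closed phase spaces such as $S^2\times S^2$, where the term $c_1^2(W)$ need not vanish. For three or more degrees of freedom we have Theorem~\ref{theorem/general}, but no counting formula.

\appendix

\section{Winding numbers}\label{appendix/winding}

Let $M=T^*\Sigma$ and let $P$ be a critical point of $H$, so that $P$ lies on no Liouville torus. Since $H_3(M)=H_4(M)=0$, we have
$$H_3(M\setminus P)\cong H_4(M,M\setminus P)=\Z.$$
The tori over a loop $\gamma$ in $B$ form a $3$-cycle in $M\setminus P$, oriented by (direction of $\gamma$, torus). Its class is, by definition, $w(\gamma,P)$. The tori over a $2$-chain in $B$ form a $4$-chain in $M\setminus P$, so $w(\cdot,P)$ is a homomorphism on $H_1(B)$. For fixed $\gamma$, it vanishes for all $P$ outside a compact set.

If $\gamma$ encloses $W$, then $w(\gamma,P)$ is $1$ for $P\in W$ and $0$ otherwise. If $F$ is proper with connected fibers, a counterclockwise simple loop $\partial D$ encloses $F^{-1}(D)$. In that case $w(\gamma,P)$ agrees with the planar winding number about $F(P)$ on simple loops, and hence on all loops.

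\section{Circle bundles over the torus}\label{appendix/bundles}

Let $Y_m$ be the oriented torus bundle with monodromy $\tau^m$, so that $-Y_m=Y_{-m}$. Let $E_m$ be the disk bundle over $T^2$ with Euler number $m$. Then $Y_m=\partial E_m$ as oriented manifolds. Indeed, for $m\ge0$ the manifold $Y_m$ bounds $T^2\times D^2$ with $m$ Lefschetz handles attached along parallel circles. In the surgery diagram of $T^3$ given by the $0$-framed Borromean rings, these handles are $(-1)$-framed meridians of one component. Blowing them down gives the Borromean rings with framings $(0,0,m)$, which is a diagram of $\partial E_m$; see \cite{GS}. The case $m<0$ follows by reversing the orientation.

The following lemma is a signed version of the Massey product obstruction used by Hillman \cite[\S3]{Hillman} for embeddings in $S^4$.

\begin{lemma}\label{lemma/sign}
Let $m\ne0$. Let $Z$ be a compact connected oriented $4$-manifold whose boundary is $Y_m$, or the disjoint union of $Y_m$ and a rational homology sphere. If $H^1(Z;\Q)\to H^1(Y_m;\Q)$ is onto, then $H_2(Z;\Q)$ contains a class whose square has the sign of $m$.
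\end{lemma}

\begin{proof}
We use rational coefficients. Put $N=Z\cup_{Y_m}(-E_m)$. The boundary of $N$ is empty or a rational homology sphere, so its intersection form is non-degenerate. Since $m\ne0$, the map $H^1(E_m)\to H^1(Y_m)$ is an isomorphism. By the hypothesis, a basis of $H^1(E_m)=H^1(T^2)$ therefore extends to classes $\xi,\eta\in H^1(N)\cong H^1(N,\partial N)$. The product $\xi\eta$ is non-zero on the zero section of $E_m$, and $(\xi\eta)^2=0$. Hence the intersection form of $N$ is indefinite.

The map $H_1(Y_m)\to H_1(E_m)$ is injective. By the Mayer--Vietoris sequence, $H_2(N)$ is spanned by the images of $H_2(Z)$ and $H_2(-E_m)$, and these images are orthogonal. The form on $H_2(-E_m)$ is $\langle-m\rangle$. Since $N$ is indefinite, $H_2(Z)$ must contain a class whose square has the sign of $m$.
\end{proof}

\end{document}
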